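\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Kissing numbers of integral lattices of minimum 4 in dimensions 21 and 22}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By means of embeddings into Niemeier lattices, we prove that an integral lattice of minimum 4 has at most 27720 minimal vectors in dimension 21 and at most 49896 in dimension 22. Both bounds are sharp. They hold for all spherical codes with inner products in $\{0,\pm\frac14,\pm\frac12,-1\}$, and we find all codes which attain them. We also prove that, for $16\le n\le 23$, no $n$-dimensional section of the Leech lattice has more vectors of norm 4 than the laminated lattice $\Lambda_n$.
\end{abstract}

\section{Introduction}

Let $X=-X$ be a non-empty set of vectors of norm $x^2=4$ in a Euclidean space $V$ of dimension $n$, and assume that
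$$
x\cdot x'\in\{0,\pm1,\pm2\}\quad\text{for } x,x'\in X,\ x'\ne\pm x .
$$
We call $X$ an {\it integral kissing configuration}. It is the same as a system of lines whose angles have cosines $0$, $\frac14$, $\frac12$. The main example is the set of minimal vectors of an integral lattice of minimum 4. The problem is to find the largest possible $|X|$.

The method of Delsarte, Goethals and Seidel \cite{DGS} gives
\begin{equation}\label{DGS}
|X|\le \frac{90\,n(n+2)(n+4)}{(26-n)(28-n)}\qquad (n\le 24).
\end{equation}
The laminated lattices $\Lambda_n$, which are sections of the Leech lattice $\Lambda$, give examples; see \cite{Le} and \cite[Ch. 6]{CS}. We denote their kissing numbers by $\tau_n$. The bound \eqref{DGS} equals $\tau_n$ for $n=16,23,24$; for other optimality properties when $n=23$, see \cite{BCD}. For $17\le n\le22$ there is a gap (Table 1), and we know of no earlier improvement of \eqref{DGS} in these dimensions.

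We close the gap for $n=21$ and $n=22$. The maxima are $\tau_{21}=27720$ and $\tau_{22}=49896$, whereas \eqref{DGS} gives 31050 and 51480. The restriction on the inner products is necessary for $n=21$, where Cohn and Li \cite{CL} found a kissing configuration with 29768 points. For $n=22$, the number 49896 is the record even without this restriction; see \cite{TY}.

Two ideas of the proof are borrowed. The first is to embed an unknown lattice into a Niemeier lattice and then study the roots. It comes from the theory of K3 surfaces \cite{Ni}, \cite{Kon}. It was applied to counting curves in \cite{De} and to equiangular lines in \cite{DLY}, which is the work closest to ours in method. The second is Venkov's idea \cite{Ve} of testing a spherical design against vectors of the dual lattice. Our configurations are only approximately designs, so we use a quantitative form of this test.

In Section \ref{sec2}, we collect the facts about harmonic tensors and lattices which we need.

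In Section \ref{sec3}, we find the largest configurations in sections of $\Lambda$ for all $16\le n\le 23$ (Theorem \ref{th1}).

In Section \ref{sec4}, we treat arbitrary configurations for $n=21,22$ (Theorems \ref{th2} and \ref{th3}).

Section \ref{sec5} contains tables of the numbers used. The proofs need no computer.

For $17\le n\le 20$, the problem remains open for configurations which do not embed in $\Lambda$.

\section{On harmonic tensors and lattices. A reminder}\label{sec2}

For $y\in\R^d$, let $y^{[j]}$ be the orthogonal projection of $y^{\otimes j}$ onto the traceless symmetric tensors. Put $Z_j(y,y')=\langle y^{[j]},y'^{[j]}\rangle$. With $t=y\cdot y'$ and $s=y^2y'^2$, these are the Gegenbauer polynomials
\begin{gather*}
Z_2=t^2-\frac sd,\qquad
Z_4=t^4-\frac{6st^2}{d+4}+\frac{3s^2}{(d+2)(d+4)},\\
Z_6=t^6-\frac{15st^4}{d+8}+\frac{45s^2t^2}{(d+6)(d+8)}-\frac{15s^3}{(d+4)(d+6)(d+8)} .
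\end{gather*}
The orthogonal projection $\pi$ of $\R^d$ onto a subspace $V$ does not increase norms of tensors. It sends tensors divisible by the metric tensor of $\R^d$ to tensors divisible by that of $V$. Therefore
\begin{equation}\label{proj}
\Big|\sum_i c_i\,\pi(z_i)^{[j]}\Big|^2\le\sum_{i,l}c_ic_l\,Z_j(z_i,z_l),
\end{equation}
where the left side is computed in $V$ and the right side in $\R^d$.

Let $p(t)=t^2(t^2-1)(t^2-4)$. For $x,y\in V$ with $x^2=4$ and $y^2=r$, we have
\begin{equation}\label{exp}
p(x\cdot y)=\sum_{j=2,4,6}A_j(r)Z_j(x,y)+A_0(r),
\end{equation}
where $A_6=1$ and
\begin{gather*}
A_4=\frac{60r}{n+8}-5,\qquad A_2=\frac{720r^2}{(n+4)(n+6)}-\frac{120r}{n+4}+4,\\
A_0=\frac{960r^3}{n(n+2)(n+4)}-\frac{240r^2}{n(n+2)}+\frac{16r}{n}.
\end{gather*}
The numbers $a_j=A_j(4)$ are positive for $n\le24$. We call $y\in V$ a {\it test vector} for $X$ if $x\cdot y\in\{0,\pm1,\pm2\}$ for all $x\in X$.

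\begin{lemma}\label{test}
Let $X\subset V$ be an integral kissing configuration, $n\le 24$, and put $\varepsilon=5760/|X|-a_0$. Then $\varepsilon\ge0$, which is \eqref{DGS}. For test vectors $y_i$ of norms $r_i$, put $U_j=\sum_iA_j(r_i)y_i^{[j]}$. Then
\begin{equation}\label{main}
\Big(\sum_iA_0(r_i)\Big)^2\le\varepsilon\Big(|U_6|^2+\frac{|U_4|^2}{a_4}+\frac{|U_2|^2}{a_2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_j$ be the average of $x^{[j]}$ over $X$. Since $p(\pm4)=2880$, averaging \eqref{exp} over $x,y\in X$ gives $\varepsilon=|T_6|^2+a_4|T_4|^2+a_2|T_2|^2$. Averaging over $x\in X$ and summing over $y=y_i$ gives $\sum A_0(r_i)=-\sum_j\langle T_j,U_j\rangle$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

{\it Embeddings.} A positive definite rational quadratic space of dimension $n$ embeds into every such space of dimension $n+3$. Every even lattice in a rational space lies in a maximal even lattice of full rank, and these maximal lattices form one genus \cite[\S\S 63, 66, 82, 91]{OM}. The lattices $E_8^3$ and $E_8^3\oplus A_1$ are maximal. Hence an even positive definite lattice of rank 21 embeds, perhaps not primitively, into an even unimodular lattice of rank 24. One of rank 22 embeds into a lattice in the genus of $E_8^3\oplus A_1$.

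{\it Niemeier lattices} \cite[Ch. 16, 18]{CS}. An even unimodular lattice $L$ of rank 24 without roots (vectors of norm 2) is $\Lambda$. Otherwise $L$ has $12h$ pairs of roots $\pm\alpha$, where $h\ge2$ is an integer, and the sum over these pairs satisfies
\begin{equation}\label{venkov}
\sum_{\pm\alpha}(\alpha\cdot z)^2=h\,z^2\qquad(z\in\R^{24}).
\end{equation}
If $h=2$, then $L$ consists of the $x\in\Z^{24}$ which reduce modulo 2 to a word of the Golay code, with the form $\frac12\sum x_iy_i$. Its roots are $\pm2e_i$. Its vectors of norm 4 have the shape $(\pm2^2,0^{22})$, or the shape $(\pm1^8,0^{16})$ with support an octad. The numbers of octads which avoid given $2,3,4,5$ points are $330,210,130,78$, and at most 46 octads avoid given 6 points.

{\it The Leech lattice} \cite[Ch. 10]{CS}. The shortest vectors of a non-zero class of $\Lambda/2\Lambda$ form a pair $\pm u$ of norm 4, a pair $\pm t$ of norm 6, or a {\it frame} of 24 orthogonal pairs of norm 8. The group $O(\Lambda)$ is transitive on each kind of class, and on sublattices $\sqrt2A_2$. The stabilizer of $u$ (or $t$) is irreducible on its orthogonal complement, and the stabilizer of a frame is irreducible on $\R^{24}$. In coordinates along a frame, multiplied by $\sqrt8$, the 196560 minimal vectors are all vectors $(\pm4^2,0^{22})$, the vectors $(\pm2^8,0^{16})$ on octads with an even number of minus signs, and 98304 vectors with odd coordinates.

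\begin{lemma}\label{sums}
For $v\in\Lambda$ and $a\in\R^{24}$, the following sums over the minimal vectors $x$ of $\Lambda$ have the values shown.
$$
\begin{array}{l|r|l}
\text{class of }v&\sum(-1)^{x\cdot v}&\sum(-1)^{x\cdot v}(x\cdot a)^2\\ \hline
0&196560&32760\,a^2\\
\pm u,\ u^2=4&8144&2040\,a^2-4096(u\cdot a)^2\\
\pm t,\ t^2=6&-48&120\,a^2-512(t\cdot a)^2\\
\text{a frame}&-48&-8\,a^2
\end{array}
$$
\end{lemma}

\begin{proof}
The first sums are well known. The numbers of $x$ with $x\cdot u=0,1,2,4$ are $93150,47104,4600,1$. Those with $x\cdot t=0,1,2,3$ are $75900,48600,11178,552$. For a frame, exactly 98304 products are odd.

The second sum is a quadratic form in $a$, invariant under the stabilizer of the class. Its trace is four times the first sum. By irreducibility, it is determined by this trace together with, in the two middle rows, its value at $u$ or $t$. These values are $-57376$ and $-17712$.
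\end{proof}

{\it Perfect lattices.} For $m=2,\dots,7$, let $R_m$ be the root lattice $A_2$, $D_3$, $D_4$, $D_5$, $E_6$, $E_7$. It has $3,6,12,20,36,63$ pairs of roots. Up to similarity, there are no other perfect lattices for $m=2,3$. For $m=4,5,6,7$, the others have at most $10,15,30,42$ pairs of minimal vectors \cite{CS3}, \cite{Ja}.

\begin{lemma}\label{perf}
A lattice $K$ of rank $m=2,\dots,7$ which is not similar to $R_m$ has at most $2,5,10,17,33,60$ pairs of minimal vectors, respectively.
\end{lemma}

\begin{proof}
Let $Q$ be the form of $K$. By Voronoi's theory, there is a perfect form $Q'$ on the group $K$ whose minimal vectors include those of $Q$. We may assume that $(K,Q')\cong R_m$. Since $Q$ is not proportional to $Q'$, some root is not minimal for $Q$. This suffices for $m\le3$.

For $m\ge4$, this root lies in a subsystem $D_4$. Its 12 pairs of roots split into three $Q'$-orthogonal bases, and the sum of $Q$ over each basis is the same. So each basis contains a root which is not minimal for $Q$, and at least three pairs are lost.
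\end{proof}

\section{Sections of the Leech lattice}\label{sec3}

\begin{theorem}\label{th1}
Let $16\le n\le23$. An $n$-dimensional subspace $V\subset\Lambda\otimes\R$ contains at most $\tau_n$ minimal vectors of $\Lambda$. For $n=21,22$, equality implies $\Lambda\cap V\cong\Lambda_n$.
\end{theorem}

\begin{proof}
For $n=16,23$ this is \eqref{DGS}. For $17\le n\le22$ we use induction. We may assume that $V$ is spanned by lattice vectors. Let $X$ be the set of minimal vectors in $V$. Put $K=\Lambda\cap V^\perp$ and $m=24-n$. Since $K$ is primitive, its image $W$ in $\Lambda/2\Lambda$ has order $2^m$.

\medskip
{\it Case 1: a class of $W$ contains a minimal vector $u\notin K$.}

Then $x\cdot u$ is even for all $x\in X$, and $u$ is not orthogonal to $V$. By induction, at most $\tau_{n-1}$ vectors of $X$ are orthogonal to $u$.

For the $x\in X$ with $x\cdot u=2$, the vectors $x-u/2$ have norm 3. Their mutual products are $0,\pm1,-3$, because $u-x$ is also minimal. By \cite{DGS}, a system of lines in $\R^d$ with cosines $0,\frac13$ has at most $g(d)=8d(d+2)/(25-d)$ members if $d\le24$. If $u\in V$, our vectors lie in a space of dimension $n-1$, so there are at most $2g(n-1)$ of them. If $u\notin V$, they span at most $n$ dimensions and no two are opposite, so there are at most $g(n)\le2g(n-1)$. Hence
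$$
|X|\le\tau_{n-1}+4g(n-1)+2 .
$$
The right side equals $\tau_{17}$ for $n=17$ and is less than $\tau_n$ for $18\le n\le22$.

\medskip
In the remaining cases, we assume that Case 1 does not occur. Then the number $\nu$ of classes of minimum 4 in $W$ equals the number of pairs of vectors of norm 4 in $K$. Let $\mu\le2^m-1-\nu$ be the number of classes of minimum 6 in $W$.

Let $E\supset X$ be the set of minimal vectors of $\Lambda$ which have even products with all of $K$. Let $x_K$ be the projection of $x$ to $V^\perp$, and put $\sigma=\sum_{x\in E}x_K^2$. We average Lemma \ref{sums} over $W$, summing over an orthonormal basis of $V^\perp$ and using $t_K^2\le6$. This gives
\begin{gather}
|E|=2^{13-m}(24+\nu)-48,\label{E}\\
\sigma\ge2^{7-m}\big(256m-16(8-m)\nu-(24-m)\mu\big)-8m.\label{sigma}
\end{gather}
If $x\in E\setminus K$, then $(x-v)^2\ge x^2$ for all $v\in K$. Thus $x_K$ is a shortest vector of $x_K+K$. Suppose that $x_K^2\le\kappa\le4$ for all these $x$. Since $|E\cap K|\le2\nu$, we obtain
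\begin{equation}\label{X}
|X|\le|E|-2\nu-(\sigma-8\nu)/\kappa .
\end{equation}

\medskip
{\it Case 2: $K\cong\sqrt2R_m$ with $m=3,4,5$.}

The $m$ orthogonal vectors $2\sqrt2e_i\in\sqrt2D_m$ have norm 8 and are congruent modulo $2\Lambda$. So they belong to a frame, and $V$ is a coordinate subspace. Then $|X|-2n(n-1)$ equals $128\cdot210$, $128\cdot130$ or $128\cdot78$, which gives $|X|=\tau_n$. The section is $\Lambda_n$.

\medskip
{\it Case 3: $K\cong\sqrt2R_m$ with $m=2,6,7$.}

All norms in $K$ are divisible by 4, so $\mu=0$. For $x\in E\setminus K$, the vector $x_K$ lies in $2K^*=\sqrt2R_m^*$ and is shortest in its coset. We can therefore take $\kappa=\frac43,\frac83,3$. Then \eqref{X} gives $|X|\le49896$, $7398$, $5319$, respectively. For $m=2$ the section is $\Lambda_{22}$.

\medskip
{\it Case 4: $K\not\cong\sqrt2R_m$.}

We show that $|X|<\tau_n$. For $m=4,5,6,7$, Lemma \ref{perf} and \eqref{E} give $|E|\le17360$, $10448$, $7248$, $5328$. For $m=3$, $\nu\le3$, we have $|E|\le27600$, and for $m=2$, $\nu=0$, we have $|E|=49104$. Four pairs $(m,\nu)$ remain.

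For $(2,1)$ and $(3,4)$, take $\kappa=4$. For $(2,2)$, the lattice $K$ contains two independent vectors of norm 4, so its squared covering radius is at most $\kappa=2$.

For $(3,5)$, three of the five classes add up to zero in $W\cong(\Z/2)^3$. Choose minimal representatives with $u_1\cdot u_2\le0$. A class of minimum 4 contains only two vectors of norm at most 8, so $u_1+u_2=\pm u_3$. Thus $K$ contains $\sqrt2A_2$ and a vector of norm 4 outside its plane. Its squared covering radius is at most $\kappa=\frac43+1$.

Table 2 evaluates \eqref{X} for these four pairs, and each bound is less than $\tau_n$.
\end{proof}

\section{Integral kissing configurations in dimensions 21 and 22}\label{sec4}

Consider $\R^{21}$ with the form $\frac12\sum x_iy_i$, and the 210 octads which avoid three given points. Take all 840 vectors $(\pm2^2,0^{19})$. For each of these octads, choose a parity, and take the 128 vectors $(\pm1^8,0^{13})$ on it whose number of minus signs has this parity. Distinct octads meet in 0, 2 or 4 points, so we get an integral kissing configuration of 27720 vectors. We call it an {\it octad configuration}. If all parities are even, it is the set of minimal vectors of $\Lambda_{21}$. Changes of parity were also used in \cite{CL}.

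\begin{theorem}\label{th2}
Let $X$ be an integral kissing configuration in dimension $n$.

If $n=21$, then $|X|\le27720$, with equality exactly when $X$ is isometric to an octad configuration.

If $n=22$, then $|X|\le49896$, with equality exactly when $X$ is isometric to the set of minimal vectors of $\Lambda_{22}$.
\end{theorem}

\begin{proof}
Assume that $|X|\ge\tau_n$. By \eqref{DGS}, the set $X$ spans $V$, so it generates an even lattice of rank $n$. In Lemma \ref{test} we have
\begin{equation}\label{eps}
\varepsilon<0.0223\quad(n=21),\qquad\varepsilon<0.0036\quad(n=22).
\end{equation}
The polynomials $A_j$ are written out in Table 3. The function $B(r)=A_0(r)/r$ is positive and decreasing on $(0,2]$, and $A_0$ is concave there.

\medskip
{\it Step 1: if $y\in V$ is non-zero and has integer products with $X$, then $y^2>\frac65$.}

Suppose that $r=y^2\le\frac65$. Then $y$ is a test vector by the Cauchy--Schwarz inequality. Write $Z_j(y,y)=z_jr^j$. For this single vector, \eqref{main} reads $\varepsilon\ge B(r)^2/C(r)$, where
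$$
C(r)=z_6r^4+\frac{z_4}{a_4}\,r^2A_4(r)^2+\frac{z_2}{a_2}\,A_2(r)^2 .
$$
On $(0,\frac65]$, the first two terms increase and $A_2$ decreases. The values at the endpoints of each interval give the following bounds.
$$
\begin{array}{c|c|c|c|c}
n&r&B\ge&C\le&\varepsilon>\\ \hline
21&(0,0.6]&0.492&9.43&0.025\\
21&[0.6,1]&0.344&3.71&0.031\\
21&[1,1.2]&0.280&3.29&0.023\\
22&(0,1.2]&0.282&14.9&0.005
\end{array}
$$
Each row contradicts \eqref{eps}.

\medskip
{\it Step 2: $X$ lies in an even unimodular lattice $L$ of rank 24.}

For $n=21$, this was noted in Section \ref{sec2}. Let $n=22$. Then $X$ lies in an even lattice $M$ of rank 25 and determinant 2. Norms in $M^*\setminus M$ lie in $\frac12+2\Z$.

If $M^*$ has a vector $e$ of norm $\frac12$, then $M=\Z(2e)\oplus L$ with $L$ even unimodular. By Step 1, the projection of $e$ to $V$ is zero, so $X\subset L$. We assume that there is no such $e$, and derive a contradiction.

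Let $R$ be the set of roots of $M$, and $Y$ the set of vectors of norm $\frac52$ in $M^*$. For a harmonic form $P$ of degree $\delta=0,2$, the series
$$
\sum_{z\in M^*}P(z)q^{2z^2}=\sum c_lq^l
$$
lies in Kohnen's plus space of weight $\frac{25}2+\delta$ on $\Gamma_0(4)$, and $c_1=0$. By \cite[Proposition 1]{Ko}, it equals
$$
f(q^4)(1+2q+2q^4+2q^9+\cdots)+\tilde f(q^4)(1-10q-70q^4-48q^5-\cdots),
$$
where $f,\tilde f$ are modular forms of level 1 and weights $12+\delta$, $10+\delta$.

For $\delta=0$, the conditions $c_0=1$, $c_1=0$ give $f(0)=\frac56$ and $\tilde f=\frac16(1-264q-\cdots)$. Hence $c_5=2c_4+540$. For $\delta=2$, both forms are cusp forms, so $f=0$ and $c_5=-10c_4$. It follows that
$$
|Y|=2|R|+540,\qquad\sum_{z\in Y}(z\cdot a)^2+10\sum_{\alpha\in R}(\alpha\cdot a)^2=(54+|R|)\,a^2 .
$$

Fix $z\in Y$. As there are no vectors of norm $\frac12$, its products with $R$ are $0,\pm1$, and its products with $X$ are $0,\pm1,\pm2$. In particular, its projection to $V$ is a test vector. Its products with $Y\setminus\{\pm z\}$ are $\pm\frac12,\pm\frac32$. The number $b$ of $z'\in Y$ with $z\cdot z'=\frac32$ equals the number of roots $\alpha=z-z'$ with $\alpha\cdot z=1$. Putting $a=z$ above, we find $|R|=12b+6$. So $b$ does not depend on $z$, and $Y$ consists of $k=276+12b$ pairs.

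For $d=25$ and $s=\frac{25}4$, the values of $Z_j$, rounded to three decimals, are
$$
\begin{array}{c|rrr}
&t=\frac52&t=\frac32&t=\frac12\\ \hline
Z_6&143.783&0.751&0.144\\
Z_4&31.130&2.303&-0.111\\
Z_2&6&2&0
\end{array}
$$
Consider the $k\times k$ matrices $(Z_j(z,z'))$. Row sums bound their largest eigenvalues; for $j=4$, we first add $0.112$ to all entries, which can only raise the eigenvalues. For $j=6,4,2$ we obtain the bounds
$$
184+3b\le\tfrac23k,\qquad32+2.5b\le0.21k,\qquad6+2b\le\tfrac16k .
$$

Apply \eqref{main} and \eqref{proj} to the non-zero projections of the $k$ pairs. By Step 1, their norms $r_i$ lie in $(\frac65,\frac52]$. We get
$$
\Big(\sum A_0(r_i)\Big)^2\le\varepsilon k\sum\Big(\frac23+0.07A_4(r_i)^2+\frac{A_2(r_i)^2}{6a_2}\Big).
$$
On this interval, $|A_2|\le\frac{18}{13}$, so the summand on the right is at most $0.902+0.37(\frac52-r_i)$. Also,
$$
A_0(r)=\tfrac{10}{143}+\tfrac2{11}(\tfrac52-r)+\tfrac{10}{143}(r-1)(\tfrac52-r)(3-r).
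$$
Hence the summand is at most $13A_0(r_i)$, and $A_0(r_i)\ge\frac{10}{143}$.

The vectors of $Y$ with zero projection lie in a 3-dimensional space, at mutual angles at least $\arccos\frac35$. A cap of half this angular radius covers more than $\frac1{19}$ of the sphere, so they form at most 9 pairs. Therefore
$$
\varepsilon\ge\frac{10}{143}\cdot\frac{k-9}{13k}>0.005,
$$
contrary to \eqref{eps}.

\medskip
{\it Step 3: the possible lattices $L$.}

If $L=\Lambda$, Theorem \ref{th1} finishes the proof. Suppose that $L$ has roots. Choose one root from each pair, and let $y_1,\dots,y_k$ be those of their projections to $V$ which are non-zero, listed with repetitions. They are test vectors with norms $r_i\in(\frac65,2]$. By \eqref{venkov},
$$
\sum r_i=nh,\qquad\sum y_i^{[2]}=0 .
$$
So $U_2=\sum F(r_i)y_i^{[2]}$, where $F(r)=A_2(r)-A_2(2)$. The function $F$ is non-negative and convex on $[\frac65,2]$.

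We use \eqref{proj} with $d=24$, $s=4$. By \eqref{venkov}, each root has product $\pm1$ with $2h-4$ pairs. We have $Z_6<37$ for $t=2$, and $Z_6<0$ for $t=0,\pm1$. The matrix $(Z_4)$ on all $12h$ pairs has positive entries and row sums $12+\frac{14}{13}h$. The matrix $(t^2)$, which dominates $(Z_2)$, has row sums $2h$. Thus
\begin{equation}\label{U}
|U_6|^2\le37k,\quad|U_4|^2\le\big(12+\tfrac{14}{13}h\big)\sum A_4(r_i)^2,\quad|U_2|^2\le2h\sum F(r_i)^2 .
\end{equation}

\medskip
{\it Case 1: $n=22$, or $n=21$ and $h\ge3$.}

Put
$$
D(r)=37+\frac{198}{13a_4}A_4(r)^2+\frac6{a_2}F(r)^2 .
$$
By \eqref{U}, the right side of \eqref{main} is at most $\varepsilon\max(1,h/3)\sum D(r_i)$. On $[\frac65,2]$ we have $D\le236A_0$. Indeed, $D$ is convex, $A_0$ is concave, and Table 3 shows the inequality at both endpoints. Since $\sum A_0(r_i)\ge B(2)nh$, we obtain
$$
\varepsilon\ge\min(h,3)\,nB(2)/236 .
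$$
This exceeds $0.018$ for $n=22$, and $0.0229$ for $n=21$, $h\ge3$. Both contradict \eqref{eps}.

\medskip
It remains to consider $n=21$, $h=2$. The 24 pairs of roots are now orthogonal, and $21\le k\le24$.

\medskip
{\it Case 2: $k=23$ or $24$.}

We improve the estimate of $U_6$ by working in $V$. For $i\ne l$, the product $t=y_i\cdot y_l$ is minus the product of the projections of the two roots to $V^\perp$. Hence
$$
t^2\le(2-r_i)(2-r_l)\le\tfrac49r_ir_l<\tfrac{15}{29}r_ir_l .
$$
The formula for $Z_6$ with $d=21$ then gives $Z_6(y_i,y_l)\le\frac5{87}r_i^2r_l^2t^2\le\frac{80}{87}t^2$. By \eqref{venkov}, $\sum_{l\ne i}(y_i\cdot y_l)^2=r_i(2-r_i)$. Combining this with the last two bounds in \eqref{U}, we see that the right side of \eqref{main} is at most
$$
\varepsilon\sum\big(0.54r_i^6+1.84(2-r_i)+4.33A_4(r_i)^2+2.15F(r_i)^2\big).
$$
The summand is convex in $r_i$ and less than 38 at both endpoints. By concavity, $A_0(r)\ge0.172+0.204(2-r)$ on $[\frac65,2]$. Since $\sum r_i=42$, we get
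$$
\varepsilon\ge\frac{\big(0.172k+0.204(2k-42)\big)^2}{38k}>0.026,
$$
contrary to \eqref{eps}.

\medskip
In the last two cases we count directly, in the Golay coordinates of $L$. Two vectors on the same octad which differ in one sign have product 3. So the vectors of $X$ on an octad form an independent set in the 8-cube, and there are at most 128 of them.

\medskip
{\it Case 3: $k=22$.}

Here $V$ is a hyperplane $w^\perp$ in a coordinate subspace $\R^{22}$, and the support of $w$ has size $s\ge2$. This $\R^{22}$ supports 330 octads and 924 vectors of shape $(\pm2^2,0^{20})$.

Suppose that an octad meets the support of $w$ in $i$ points. If $i=1$, it carries no vector of $X$. If $2\le i\le7$, at most $2^{i-1}$ sign patterns on these points are orthogonal to $w$. Each extends in at most $2^{7-i}$ ways, so the octad carries at most 64 vectors. If $i=8$, it carries at most $\binom84=70$, by Sperner's theorem.

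For $s=2$, there are 130 octads with $i=0$ and 40 with $i=2$. For larger $s$ we use the numbers of octads avoiding 5 or 6 points. This gives
$$
|X|\le\begin{cases}
924+128\cdot130+64\cdot40=20124,&s=2,\\
924+128\cdot78+64\cdot252=27036,&3\le s\le7,\\
924+128\cdot46+70\cdot284=26692,&s\ge8 .
\end{cases}
$$
Each bound is less than $\tau_{21}$.

\medskip
{\it Case 4: $k=21$.}

Now $V$ is a coordinate subspace, and $|X|\le840+128\cdot210=27720$. The only independent sets of size 128 in the 8-cube are the two parity classes. So equality holds exactly for octad configurations.
\end{proof}

For lattices, the freedom in the choice of parities disappears.

\begin{theorem}\label{th3}
An integral lattice of minimum 4 and rank $n=21$ or $22$ has at most $\tau_n$ minimal vectors. If it has exactly $\tau_n$, they form a configuration isometric to that of $\Lambda_n$.
\end{theorem}

\begin{proof}
By Theorem \ref{th2}, we need only consider an octad configuration which generates a lattice $S$ without roots. Then $S\cap2\Z^{21}=2D_{21}$. So $S$ is the kernel of a homomorphism $\varphi:S+2\Z^{21}\to\Z/2$ with $\varphi(2e_i)=1$. The map $\varphi_0(x)=\frac12\sum x_i\bmod2$ has the same values on the $2e_i$. Hence $\varphi(x)=\varphi_0(x)+\sum_{i\in I}x_i$ for some set $I$ of coordinates. Changing the signs of these coordinates turns $\varphi$ into $\varphi_0$, and makes all parities even.
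\end{proof}

\section{Tables}\label{sec5}

\begin{center}
Table 1. Kissing numbers of $\Lambda_n$ and the bound \eqref{DGS}.
\medskip

\begin{tabular}{|c||r|r|r|r|r|r|r|r|}\hline
$n$&16&17&18&19&20&21&22&23\\ \hline
$\tau_n$&4320&5346&7398&10668&17400&27720&49896&93150\\ \hline
\eqref{DGS}&4320&6166&8910&13110&19800&31050&51480&93150\\ \hline
\end{tabular}
\bigskip

Table 2. The four remaining pairs in Case 4 of Theorem \ref{th1}.
\medskip

\begin{tabular}{|c|c||c|r|r|c|r|}\hline
$m$&$\nu$&$\mu\le$&$|E|$&$\sigma\ge$&$\kappa$&$|X|\le$\\ \hline
2&1&2&51152&11888&4&48180\\
2&2&1&53200&9520&2&48444\\
3&4&3&28624&6136&4&27090\\
3&5&2&29648&5192&$7/3$&27430\\ \hline
\end{tabular}
\bigskip

Table 3. Data for Theorem \ref{th2}. Decimals are rounded.
\medskip

\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}\hline
&$n=21$&$n=22$\\ \hline
$A_4$&$\frac{60}{29}r-5$&$2r-5$\\
$A_2$&$\frac{16}{15}r^2-\frac{24}5r+4$&$\frac{90}{91}r^2-\frac{60}{13}r+4$\\
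$A_0$&$\frac{64}{805}r^3-\frac{80}{161}r^2+\frac{16}{21}r$&$\frac{10}{143}r^3-\frac5{11}r^2+\frac8{11}r$\\
$a_4,\ a_2,\ a_0$&$\frac{95}{29},\ \frac{28}{15},\ \frac{64}{345}$&$3,\ \frac{124}{91},\ \frac{16}{143}$\\
$z_6,\ z_4,\ z_2$&$0.5395,\ 0.7652,\ 0.9524$&$0.5529,\ 0.7740,\ 0.9545$\\
$A_0(\frac65),\ A_0(2)$&$0.33614,\ 0.17226$&$0.33902,\ 0.19580$\\
$D(\frac65),\ D(2)$&$70.42,\ 40.46$&$77.25,\ 42.08$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BCD} P. G. Boyvalenkov, D. D. Cherkashin, P. D. Dragnev, {\it Universal optimality of $T$-avoiding spherical codes and designs}, arXiv:2501.13906.

\bibitem{CL} H. Cohn, A. Li, {\it Improved kissing numbers in seventeen through twenty-one dimensions}, arXiv:2411.04916.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{CS3} J. H. Conway, N. J. A. Sloane, {\it Low-dimensional lattices. III. Perfect forms}, Proc. Roy. Soc. London A 418 (1988), 43--80.

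\bibitem{De} A. Degtyarev, {\it Conics in sextic K3-surfaces in $\mathbb P^4$}, Nagoya Math. J. 246 (2022), 273--304.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, {\it Bounds for systems of lines, and Jacobi polynomials}, Philips Res. Rep. 30 (1975), 91--105.

\bibitem{DLY} V. Djaljapayan, Z.-Q. Liao, W.-H. Yu, {\it Extremal equiangular lines in fixed dimension and at a prescribed angle}, arXiv:2611.34855.

\bibitem{Ja} D.-O. Jaquet-Chiffelle, {\it \'Enum\'eration compl\`ete des classes de formes parfaites en dimension 7}, Ann. Inst. Fourier 43 (1993), 21--55.

\bibitem{Ko} W. Kohnen, {\it Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.

\bibitem{Kon} S. Kond\=o, {\it Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, Duke Math. J. 92 (1998), 593--603.

\bibitem{Le} J. Leech, {\it Notes on sphere packings}, Canad. J. Math. 19 (1967), 251--267.

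\bibitem{Ni} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{OM} O. T. O'Meara, {\it Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{TY} R. Takhanov, S. Yun, {\it New lower bounds for kissing numbers in dimensions 25--31}, arXiv:2609.21591.

\bibitem{Ve} B. Venkov, {\it R\'eseaux et designs sph\'eriques}, in: R\'eseaux euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. 37, 2001, 10--86.

\end{thebibliography}
\end{document}
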